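\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\poly}{poly}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\proj}[1]{|#1\rangle\langle#1|}
\newcommand{\QCMA}{\ensuremath{\mathsf{QCMA}}}
\newcommand{\cgscon}{\ensuremath{\mathsf{CGSCON}}}

\title{A simpler proof of QCMA hardness of ground space connectivity\\ for commuting Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ground space connectivity problem asks whether two given ground states of a local Hamiltonian are joined by a short, low-energy path of two-qubit gates. Gosset, Mehta and Vidick proved that it is \QCMA-complete even for commuting $21$-local Hamiltonians. We give a simpler proof. Two Hamiltonians that do not commute with each other are tested at consecutive positions of a four-bit switch. These positions differ in two bits, so a gate that moves between them cannot touch the state being tested. One estimate based on this fact replaces the pinned ancilla and both traversal lemmas of the original proof. The two Hamiltonians are the odd and even parts of Kitaev's circuit Hamiltonian, with no further gadgets. The new proof also lowers the locality from $21$ to $9$, and to $7$ with a small change.
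\end{abstract}

\section{Introduction}

Constraint satisfaction problems are the basic examples of $\mathsf{NP}$-completeness. Their quantum counterpart is the local Hamiltonian problem, in which one estimates the least eigenvalue of a sum of terms that each act on a few qubits. Kitaev showed that it is $\mathsf{QMA}$-complete~\cite{KSV02}. Hamiltonians whose terms commute lie between the two settings. Their ground energy problem is in $\mathsf{NP}$ in many special cases~\cite{BV05,AE11,Sch11,BH26}, and there is relativized evidence that it is not $\mathsf{QMA}$-hard~\cite{SZ26}, but its complexity is open in general.

More is known about the \emph{ground space connectivity} problem of Gharibian and Sikora~\cite{GS15}. Here one is given circuits for two ground states, and must decide whether a short sequence of two-qubit gates leads from one to the other through states of low energy. Gharibian and Sikora proved this problem \QCMA-complete. Gosset, Mehta and Vidick~\cite{GMV17} then showed that commutativity does not make it easier. We give a new proof of their result.

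\begin{theorem*}[Informal]
Ground space connectivity is \QCMA-complete for commuting Hamiltonians of constant locality.
\end{theorem*}

Like~\cite{GMV17}, we pass through the \emph{2-layer problem}, which asks about the energy of $A+B$ when $A$ and $B$ are each commuting Hamiltonians. Both the reduction from this problem and the proof of its hardness become simpler.

The reduction in~\cite{GMV17} tests $A$ and $B$ at the same time. It attaches them to two orthogonal GHZ states of an ancilla register, which must stay pinned to a superposition of the two, and a second register turns the test on. The analysis uses a Small Projection Lemma, a Modified Traversal Lemma, and a bound on the cross terms between the GHZ states. (Nagaj et al.~\cite{NHES21} later studied pinning in its own right and applied it to stoquastic Hamiltonians.) We test $A$ and $B$ \emph{one after the other}, at two positions of a single classical switch, so nothing has to be pinned. Soundness follows from one estimate, Lemma~\ref{lem:crossing}. For paths of length $m$ and $A+B\geq\beta I$, it gives an energy barrier $\Omega(\beta/m^2)$, compared with $\Omega(\beta^2/m^6)$ in~\cite{GMV17}.

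Hardness of the 2-layer problem is proved in~\cite{GMV17} by making the verifier sparse with swap gates, giving each qubit of Kitaev's Hamiltonian a four-level ancilla, and analyzing a large penalty on these ancillas. We observe that all of this can be skipped. If the verifier alternates between Hadamard gates and diagonal gates, then Kitaev's Hamiltonian already consists of two commuting layers.

Several ingredients come from earlier work. The switch register, and the honest path that prepares a history state, flips the switch and uncomputes, are from~\cite{GS15}. Adding up the amplitude that leaks at each step is the idea behind the traversal lemmas of~\cite{GS15,GMV17}. Gharibian and Hecht~\cite{GH24} use a clock that advances by flipping a prescribed pair of qubits, in order to force paths to be long. Ma and Natarajan~\cite{MN26} alternate two types of gates to obtain a Hamiltonian whose terms are diagonal in one of two fixed bases. That property is stronger than having two layers, and they obtain it with a new clock and a new spectral analysis. We need only commutation, for which the usual clock suffices.

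Section~\ref{sec:prelim} defines the problems, Section~\ref{sec:main} proves the theorem, and Section~\ref{sec:conc} concludes. The 2-layer problem is treated in Appendix~\ref{appA}. No lemma of~\cite{GMV17} is used.

\section{Preliminaries}\label{sec:prelim}

An operator on $n$ qubits is \emph{$k$-local} if it acts as the identity outside some set of at most $k$ qubits. A \emph{$k$-local Hamiltonian} is a sum $H=\sum_i H_i$ of polynomially many $k$-local terms with $0\leq H_i\leq I$. It is \emph{commuting} if its terms commute pairwise. The \emph{energy} of a state $\ket\psi$ is $\bra\psi H\ket\psi$. We sometimes write vectors without kets.

\begin{defn}[QCMA]
A promise problem $L=(L_{yes},L_{no})$ is in \QCMA{} if a polynomial-time algorithm maps each input $x$ to a quantum circuit with the following properties. The circuit acts on a witness string $y$ and on ancilla qubits in state $\ket0$, and accepts when its output qubit is measured to be $1$. If $x\in L_{yes}$, some $y$ is accepted with probability at least $2/3$. If $x\in L_{no}$, every $y$ is accepted with probability at most $1/3$.
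\end{defn}

We use two standard facts. The error can be reduced to $2^{-\poly(|x|)}$ by repetition. Also, the gates may be taken from the universal set consisting of Hadamard, $\mathrm{diag}(1,e^{i\pi/4})$ and controlled-$Z$.

\begin{defn}[$k$-$\cgscon(c,s)$]\label{def:cgscon}
The input consists of a commuting $k$-local Hamiltonian $H$ on $n$ qubits, polynomial-size circuits preparing ground states $\ket{\psi_0}$ and $\ket\phi$ of $H$, a length $m=\poly(n)$ in unary, and thresholds $0\leq c<s$. For a sequence $U_1,\ldots,U_m$ of $2$-local unitaries put $\ket{\psi_i}=U_i\cdots U_1\ket{\psi_0}$, and define the \emph{cost} of the sequence as
\[
\max\Big\{\big\|\ket{\psi_m}-\ket\phi\big\|,\ \max_{1\leq i\leq m}\bra{\psi_i}H\ket{\psi_i}\Big\}.
\]
The task is to distinguish between
\begin{itemize}
\item (YES) some sequence has cost at most $c$, and
\item (NO) every sequence has cost at least $s$.
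\end{itemize}
\end{defn}

In~\cite{GMV17} the length $m$ is an unnamed polynomial, on which the soundness threshold depends. We follow~\cite{GS15} in listing it with the input. Our soundness bound holds for every $m$.

\begin{defn}[2-layer problem]
The input consists of two commuting $5$-local Hamiltonians $A$ and $B$ on $n$ qubits with $0\leq A,B\leq I$, a length $\ell=\poly(n)$ in unary, and thresholds $0\leq\alpha<\beta\leq2$ with $\alpha\leq2^{-\poly(n)}$ and $\beta\geq\poly^{-1}(n)$. Terms of $A$ need not commute with terms of $B$. The task is to distinguish between
\begin{itemize}
\item (YES) some state $\ket\eta$ prepared from $\ket{0^n}$ by $\ell$ $2$-local unitaries has $\bra\eta(A+B)\ket\eta\leq\alpha$, and
\item (NO) $A+B\geq\beta I$.
\end{itemize}
\end{defn}

The following lemma, which~\cite{GMV17} prove for $15$-local terms, is proved in Appendix~\ref{appA}.

\begin{lem}\label{lem:2layer}
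The 2-layer problem is \QCMA-hard.
\end{lem}

\section{QCMA-completeness of \cgscon}\label{sec:main}

The main theorem of~\cite{GMV17} is the case $k=21$ of the following statement.

\begin{theorem}\label{thm:main}
For every constant $k\geq9$, the problem $k$-$\cgscon(2^{-\poly(n)},\poly^{-1}(n))$ is \QCMA-complete.
\end{theorem}

Let $0\leq A,B\leq I$ act on a \emph{data} register of $n$ qubits. Add a \emph{switch} register of four qubits, and call the following four strings \emph{legal}:
\[
0000,\qquad a=1000,\qquad b=1110,\qquad 1111.
\]
Let $G$ be the projector onto the states in which the switch holds an illegal string, and define
\begin{equation}\label{eq:H}
H=A\otimes\proj a+B\otimes\proj b+G.
\end{equation}
For a vector $\psi$ and a switch string $z$, write $\psi_z=(I\otimes\bra z)\psi$. Then
\begin{equation}\label{eq:energy}
\bra\psi H\ket\psi=\|\sqrt A\,\psi_a\|^2+\|\sqrt B\,\psi_b\|^2+\|G\psi\|^2.
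\end{equation}

Here is the idea. To get from $0000$ to $1111$ through legal strings, changing at most two bits at a time, the switch must step from $a$ to $b$. The data is tested against $A$ before this step and against $B$ after it. The step uses up both qubits of the gate, so the same data faces both tests. The next lemma makes this precise for superpositions. Let
\[
P=I\otimes\big(\proj b+\proj{1111}\big)
\]
be the projector onto the far side of the step.

\begin{lem}[Crossing Lemma]\label{lem:crossing}
Suppose that $A+B\geq\beta I$ with $\beta>0$. Let $U$ be a $2$-local unitary, and suppose that $\psi$ and $\psi'=U\psi$ both have energy at most $\delta^2$ for $H$, where $\delta\geq0$. Then
\[
\|P\psi'\|\leq\|P\psi\|+\frac{5\delta}{\sqrt\beta}.
\]
\end{lem}

\begin{proof}
The block $U_{z',z}=(I\otimes\bra{z'})\,U\,(I\otimes\ket z)$ vanishes unless $U$ acts on every switch qubit at which $z$ and $z'$ differ. If $z\in\{0000,a\}$ and $z'\in\{b,1111\}$, then $z$ and $z'$ differ in at least three places unless $(z,z')=(a,b)$. Hence
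\[
P\psi'=PUP\psi+PUG\psi+v\otimes\ket b,\qquad\text{where } v=U_{b,a}\psi_a .
\]
By~\eqref{eq:energy} we have $\|G\psi\|\leq\delta$, so $\|P\psi'\|\leq\|P\psi\|+\delta+\|v\|$.

It remains to bound $\|v\|$. We have $v=0$ unless $U$ acts on switch qubits $2$ and $3$. In that case $U$ acts on no other qubit. So every block of $U$ is a scalar of modulus at most $1$, and $U_{b,0000}=U_{b,1111}=0$. Taking the $b$ component of $\psi'=U\psi$ now gives a second expression for $v$:
\[
U_{b,a}\psi_a\;=\;v\;=\;\psi'_b-U_{b,b}\psi_b-(UG\psi)_b .
\]
By~\eqref{eq:energy}, the left side shows that $\|\sqrt A\,v\|\leq\delta$. By~\eqref{eq:energy} and $B\leq I$, the right side shows that $\|\sqrt B\,v\|\leq3\delta$. Therefore
\[
\beta\|v\|^2\leq\bra v(A+B)\ket v\leq10\,\delta^2 .
\]
Since $\beta\leq2$, we conclude that $\delta+\|v\|\leq(\sqrt2+\sqrt{10})\,\delta/\sqrt\beta\leq5\delta/\sqrt\beta$.
\end{proof}

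\begin{theorem}[Reduction from the 2-layer problem]\label{thm:reduction}
Let $A$ and $B$ each be a commuting $5$-local Hamiltonian on $n$ qubits, with $0\leq A,B\leq I$. Then $H$ in~\eqref{eq:H} is a commuting $9$-local Hamiltonian, and $\ket{\psi_0}=\ket{0^n}\ket{0000}$ and $\ket\phi=\ket{0^n}\ket{1111}$ are ground states of energy zero. Moreover:
\begin{itemize}
\item \textbf{(Completeness)} If a state $\ket\eta$ prepared from $\ket{0^n}$ by $\ell$ $2$-local unitaries satisfies $\bra\eta(A+B)\ket\eta\leq\alpha$, then some sequence of $2\ell+3$ $2$-local unitaries has cost at most $\alpha$.
\item \textbf{(Soundness)} If $A+B\geq\beta I$ with $\beta>0$, then for every $m\geq1$, every sequence of $m$ $2$-local unitaries has cost at least $\beta/(100m^2)$.
\end{itemize}
\end{theorem}

\begin{proof}
The terms of $H$ are $A_i\otimes\proj a$, $B_j\otimes\proj b$ and $G$, where $A_i$ and $B_j$ are the terms of $A$ and $B$. Each is $9$-local and lies between $0$ and $I$. Terms of the same kind commute by assumption, and terms of different kinds have product zero. By~\eqref{eq:energy}, any state whose switch reads $0000$ or $1111$ has energy zero.

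\paragraph{Completeness.}
Prepare $\ket\eta$ in the data register, move the switch along $0000\to a\to b\to1111$ with three gates, and undo the preparation. This ends exactly at $\ket\phi$. The only states on the way that can have nonzero energy are $\ket\eta\ket a$ and $\ket\eta\ket b$. Their energies are $\bra\eta A\ket\eta\leq\alpha$ and $\bra\eta B\ket\eta\leq\alpha$.

\paragraph{Soundness.}
If $\|\psi_m-\phi\|>1/2$, the cost exceeds $1/2\geq\beta/(100m^2)$. Otherwise $\|P\psi_m\|\geq1/2$, because $P\phi=\phi$. Let $\delta^2$ be the largest energy of $\psi_0,\ldots,\psi_m$. Since $P\psi_0=0$, applying Lemma~\ref{lem:crossing} $m$ times gives
\[
\frac12\leq\|P\psi_m\|\leq\frac{5m\delta}{\sqrt\beta},
\]
that is, $\delta^2\geq\beta/(100m^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For hardness, map an instance $(A,B,\ell,\alpha,\beta)$ of the 2-layer problem to the instance $(H,\psi_0,\phi)$ of Theorem~\ref{thm:reduction}, with
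\[
m=2\ell+3,\qquad c=\alpha\leq2^{-\poly(n)},\qquad s=\frac{\beta}{100m^2}\geq\poly^{-1}(n).
\]
We have $c<s$ on all sufficiently large instances. The map takes polynomial time and preserves the answer, so hardness follows from Lemma~\ref{lem:2layer}.

Containment holds without commutativity~\cite{GS15}, and we recall the argument. The witness describes $U_1,\ldots,U_m$ accurately enough to change the cost by at most $(s-c)/8$. This takes polynomially many bits, since errors in the gates add up linearly. The verifier prepares polynomially many copies of each $\psi_i$ and estimates its energy by measuring the terms of $H$. It estimates $\|\psi_m-\phi\|^2=2-2\,\mathrm{Re}\langle\phi|\psi_m\rangle$ by the Hadamard test. With high probability it thus learns the cost to within $(s-c)/4$, and it accepts if the estimate is below $(c+s)/2$.
\end{proof}

\begin{rem*}
The locality can be lowered to $7$. In~\eqref{eq:H}, replace $\proj a$ by $\proj{10}$ on switch qubits $1,2$, and replace $\proj b$ by $\proj{10}$ on switch qubits $2,4$. These two projectors are diagonal and mutually orthogonal, so all terms still commute. The new Hamiltonian agrees with $H$ on legal strings and is at least $H$ everywhere, so completeness and soundness carry over.
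\end{rem*}

\section{Conclusions}\label{sec:conc}

The \QCMA-hardness of commuting ground space connectivity follows from two elementary facts. Kitaev's Hamiltonian for an alternating circuit has two commuting layers, and a two-qubit gate that flips two switch bits can do nothing else. The reduction relies on the YES and NO cases allowing gates of the same locality, as they do in Definition~\ref{def:cgscon}. For $r$-local gates with constant $r\geq2$, it works in the same way with the legal strings $00^r0$, $10^r0$, $11^r0$ and $11^r1$. We do not know the least locality of the Hamiltonian for which the problem is \QCMA-hard.

\begin{thebibliography}{NHES21}

\bibitem[AE11]{AE11}
D.~Aharonov and L.~Eldar.
On the complexity of commuting local Hamiltonians, and tight conditions for topological order in such systems.
In \emph{Proc. FOCS}, 2011.

\bibitem[BBC$^+$95]{BBC95}
A.~Barenco et al.
Elementary gates for quantum computation.
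\emph{Phys. Rev. A}, 52:3457, 1995.

\bibitem[BC18]{BC18}
J.~Bausch and E.~Crosson.
Analysis and limitations of modified circuit-to-Hamiltonian constructions.
\emph{Quantum}, 2:94, 2018.

\bibitem[BH26]{BH26}
J.~Bostanci and Y.~Hwang.
Commuting local Hamiltonians beyond 2D.
In \emph{Proc. ITCS}, 2026.

\bibitem[BV05]{BV05}
S.~Bravyi and M.~Vyalyi.
Commutative version of the local Hamiltonian problem and common eigenspace problem.
\emph{Quantum Inf. Comput.}, 5(3), 2005.

\bibitem[CLN18]{CLN18}
L.~Caha, Z.~Landau, and D.~Nagaj.
Clocks in Feynman's computer and Kitaev's local Hamiltonian: Bias, gaps, idling, and pulse tuning.
\emph{Phys. Rev. A}, 97:062306, 2018.

\bibitem[GH24]{GH24}
S.~Gharibian and C.~Hecht.
Hardness of approximation for ground state problems.
arXiv:2411.04874, 2024.

\bibitem[GMV17]{GMV17}
D.~Gosset, J.~C. Mehta, and T.~Vidick.
QCMA hardness of ground space connectivity for commuting Hamiltonians.
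\emph{Quantum}, 1:16, 2017. arXiv:1610.03582.

\bibitem[GS15]{GS15}
S.~Gharibian and J.~Sikora.
Ground state connectivity of local Hamiltonians.
In \emph{Proc. ICALP}, 2015. arXiv:1409.3182.

\bibitem[JKNN12]{JKNN12}
S.~P. Jordan, H.~Kobayashi, D.~Nagaj, and H.~Nishimura.
Achieving perfect completeness in classical-witness quantum Merlin--Arthur proof systems.
\emph{Quantum Inf. Comput.}, 12(5--6), 2012.

\bibitem[KSV02]{KSV02}
A.~Yu. Kitaev, A.~H. Shen, and M.~N. Vyalyi.
\emph{Classical and Quantum Computation}.
American Mathematical Society, 2002.

\bibitem[MN26]{MN26}
H.~Ma and A.~Natarajan.
Two bases suffice for $\mathsf{QMA}_1$-completeness.
In \emph{Proc. ITCS}, 2026. arXiv:2509.24390.

\bibitem[NHES21]{NHES21}
D.~Nagaj, D.~Hangleiter, J.~Eisert, and M.~Schwarz.
Pinned QMA: The power of fixing a few qubits in proofs.
\emph{Phys. Rev. A}, 103:012604, 2021. arXiv:2001.03636.

\bibitem[Sch11]{Sch11}
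N.~Schuch.
Complexity of commuting Hamiltonians on a square lattice of qubits.
\emph{Quantum Inf. Comput.}, 11(11--12), 2011.

\bibitem[SZ26]{SZ26}
I.~Shalit and M.~Zhandry.
The commuting local Hamiltonian problem: Relativized evidence against BQP-hardness.
arXiv:2609.38957, 2026.

\bibitem[WJB03]{WJB03}
P.~Wocjan, D.~Janzing, and T.~Beth.
Two QCMA-complete problems.
\emph{Quantum Inf. Comput.}, 3(6), 2003.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:2layer}}\label{appA}

We apply Kitaev's construction~\cite{KSV02}, unchanged, to a padded verifier. The only point that is not standard is that its terms fall into two commuting layers. The energy bounds are known~\cite{KSV02,BC18,CLN18}, and we include short proofs to keep the paper self-contained.

\begin{proof}[Proof of Lemma~\ref{lem:2layer}]
Let $x$ be an input to a problem in \QCMA. Take a verifier for $x$ with error $\epsilon=2^{-\poly(|x|)}\leq1/3$, over the gate set of Section~\ref{sec:prelim}. As in~\cite{WJB03,GS15}, let it begin by copying each of its $w$ witness bits to a fresh ancilla that is not used again. A superposition of witnesses then behaves like a mixture, so in the NO case every witness \emph{state} is accepted with probability at most $\epsilon$. Insert identity gates so that the verifier becomes $V=V_T\cdots V_1$, where $T$ is odd and
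\[
V_t\text{ is a Hadamard gate or $I$ for odd $t$},\qquad V_t\text{ is diagonal for even $t$}.
\]
Two Hadamard gates are equal or act on different qubits. So gates whose indices have the same parity commute with each other and with each other's adjoints.

Add clock qubits $1,\ldots,T$, and write $\ket{\hat t}=\ket{1^t0^{T-t}}$ for $0\leq t\leq T$. Kitaev's Hamiltonian $K$ is the sum of the following $5$-local projectors:
\begin{align*}
h_t&=\tfrac12\Big(I-V_t\otimes\ket1\bra0_t-V_t^\dagger\otimes\ket0\bra1_t\Big)\,\proj1_{t-1}\,\proj0_{t+1} &&(1\leq t\leq T),\\
h^{\mathrm{clock}}_t&=\proj0_t\,\proj1_{t+1} &&(1\leq t<T),\\
h^{\mathrm{in}}_j&=\Pi_j\otimes\proj0_1 &&(j\text{ an ancilla}),\\
h^{\mathrm{out}}&=\Pi_{\mathrm{rej}}\otimes\proj1_T .
\end{align*}
Here $\Pi_j$ projects ancilla $j$ onto $\ket1$, and $\Pi_{\mathrm{rej}}$ projects the output qubit onto $\ket0$. Factors on the nonexistent clock qubits $0$ and $T+1$ are omitted. Let $N$ be the number of terms, and set
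\[
A=\frac1N\sum_{t\text{ odd}}h_t,\qquad B=\frac1N K-A .
\]
Thus $B$ consists of the even $h_t$ and all clock, input and output terms, and $0\leq A,B\leq I$.

\paragraph{Each layer commutes.}
The clock, input and output terms are diagonal, so they commute with one another. The remaining pairs are as follows.
\begin{itemize}
\item Two terms $h_t$ and $h_{t'}$ with $t\neq t'$ of the same parity commute. Their gates commute, and both act diagonally on any clock qubit they share.
\item Every $h_t$ commutes with every clock term. If the clock term does not involve qubit $t$, both act diagonally on the qubits they share. Otherwise it contains $\proj0_{t-1}$ or $\proj1_{t+1}$, and the product is zero in either order.
\item For even $t$, the term $h_t$ is diagonal on every qubit except clock qubit $t$. The input and output terms do not involve that qubit, because $1$ and $T$ are odd. So they commute with $h_t$.
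\end{itemize}

\paragraph{Energy of a state.}
The clock terms commute with all terms, so $K$ preserves their common kernel, and $K\geq I$ on its orthogonal complement. The kernel consists of the vectors $\eta=\sum_{t=0}^T\eta_t\otimes\ket{\hat t}$, and for these
\begin{equation}\label{eq:kitaev}
\bra\eta K\ket\eta=\sum_j\|\Pi_j\eta_0\|^2+\frac12\sum_{t=1}^T\|\eta_t-V_t\eta_{t-1}\|^2+\|\Pi_{\mathrm{rej}}\eta_T\|^2 .
\end{equation}

\paragraph{Completeness.}
Let $y$ be accepted with probability at least $1-\epsilon$, and let $\eta$ be the history state, with $\eta_t=(T+1)^{-1/2}\,V_t\cdots V_1\ket{y,0\cdots0}$. Only the last term of~\eqref{eq:kitaev} survives, so $\bra\eta(A+B)\ket\eta\leq\epsilon$. To prepare $\eta$, first write $y$ with at most $w$ gates. Next create the uniform superposition of the $\ket{\hat t}$ by rotating clock qubit $1$, and then rotating each later clock qubit controlled on its predecessor. Finally, for $t=1,\ldots,T$, apply $V_t$ controlled on clock qubit $t$. Each controlled gate is a single-qubit gate with at most two controls, and takes at most five two-qubit gates~\cite{BBC95}. So we may take $\alpha=\epsilon$ and $\ell=w+6T$.

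\paragraph{Soundness.}
Let $\eta=\sum_t\eta_t\otimes\ket{\hat t}$ be a unit vector, and put $E=\bra\eta K\ket\eta$. Let $\xi$ be the component of $\eta_0$ in which all ancillas are $0$, so that $\|\eta_0-\xi\|^2\leq\sum_j\|\Pi_j\eta_0\|^2$. Define
\[
D=\|\eta_0-\xi\|+\sum_{t=1}^T\|\eta_t-V_t\eta_{t-1}\|+\|\Pi_{\mathrm{rej}}\eta_T\| .
\]
By~\eqref{eq:kitaev} and Cauchy--Schwarz, $D^2\leq2(T+1)E$. By the triangle inequality,
\[
\|\Pi_{\mathrm{rej}}V\xi\|\leq D\qquad\text{and}\qquad\|\eta_t-V_t\cdots V_1\xi\|\leq D\quad\text{for all }t .
\]
In the NO case $\|\Pi_{\mathrm{rej}}V\xi\|\geq\sqrt{1-\epsilon}\,\|\xi\|\geq\|\xi\|/2$. Hence $\|\xi\|\leq2D$, and so $\|\eta_t\|\leq3D$ for all $t$. It follows that
\[
1=\sum_{t=0}^T\|\eta_t\|^2\leq9(T+1)D^2\leq18(T+1)^2E .
\]
Thus $A+B=K/N\geq\beta I$ with $\beta=1/\big(18N(T+1)^2\big)$.
\end{proof}

\begin{rem*}
Every problem in \QCMA{} has a verifier made of Hadamard, Toffoli and NOT gates that accepts a correct witness with probability exactly $1$~\cite{JKNN12}. These gates are exact products of ours, and the soundness argument needs only that NO instances be accepted with probability at most $3/4$. Starting from such a verifier gives $\alpha=0$. So Theorem~\ref{thm:main} also holds with $c=0$, and hence with $c=2^{-p(n)}$ for any polynomial $p\geq n$.
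\end{rem*}

\end{document}
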